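\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\JK}{JK}
\newcommand{\tpi}{2\pi\sqrt{-1}}

\title[Jeffrey--Kirwan cycles at infinity]{Jeffrey--Kirwan cycles at infinity and toric residue mirror symmetry in K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
The subject of this paper is the K-theoretic form of the toric residue mirror conjecture of Batyrev and Materov \cite{BM}.

The original conjecture was proved by Szenes and Vergne \cite{SV2} and by Borisov \cite{Bo}. It identifies a generating series of intersection numbers, on spaces of maps from $\mathbb P^1$ to a toric variety, with a rational function. This function is a sum over the fibre of a map from the complement of a hyperplane arrangement to a torus. The heart of \cite{SV2} is that the inverse image of a suitable compact torus represents the Jeffrey--Kirwan residue. De Concini and Procesi \cite{DP1} then expanded this cycle in a basis indexed by nested sets.

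When one passes from intersection numbers to Euler characteristics, that is from volumes to numbers of integer points, the hyperplanes become a toric arrangement \cite{SV1}, \cite{DP2}. The map now depends also on an integral quadratic form, the {\it level}, and part of its fibre may escape to infinity. We determine the cycle for every rank and every level. As a consequence the literal analogue of the conjecture is false, and we find the statement which replaces it.

There are three sections. The first fixes the combinatorial data and recalls what we need from \cite{DP1}. In the second we prove the main result, Theorem \ref{main}. The fibre splits into packets, indexed by the solutions of a piecewise linear equation, and the sum over each packet is the generating series of the integrals over one explicit cycle. The third section applies this to projective toric orbifolds. The generating series of Euler characteristics are always algebraic, and they are all rational exactly when there is a single packet (Theorem \ref{mirror}). Among smooth toric varieties this happens at level zero only for products of projective spaces, and there is a toric Fano threefold for which it happens at no level (Theorem \ref{levels}).

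Several of the ideas have a history. The tropical analysis of the fibre is the method of \cite{SV2}, and moving the hypersurfaces into general position is a standard device. The piecewise linear equation is the semiclassical vacuum equation of three dimensional abelian gauge theory, see Intriligator and Seiberg \cite{IS}. That the sum over the fibre should be a sum of Jeffrey--Kirwan residues, with terms at infinity, is predicted by path integral arguments \cite{BZ}, \cite{CK}. In rank one these terms are matched with vacua in \cite{BFKX}. Levels in quantum K-theory are due to Ruan and Zhang \cite{RZ}, and windows of admissible levels are discussed in \cite{HMSZ}. At level zero our equations, after a completion, are those of the presentation of Gonz\'alez and Woodward \cite{GW}. To our knowledge the formula had not been proved in arbitrary rank, and the consequences listed above are new. We treat only quotients by tori, and we make no claim for other groups or for stable maps.

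\subsection{Notations}
Let $\Gamma$ be a lattice of rank $r\geq 1$ and $\Lambda$ its dual. Set $V=\Gamma\otimes\mathbb R$, $V^*=\Lambda\otimes \mathbb R$ and
$$T=\Hom(\Gamma,\mathbb C^*),\qquad \check T=\Hom(\Lambda,\mathbb C^*).$$
Characters are written $x^\gamma$ and $z^\lambda$. We define $\nu:T\to V^*$ by $\langle\gamma,\nu(x)\rangle=-\log|x^\gamma|$, and $\nu:\check T\to V$ in the same way. For $u\in V^*\otimes\mathbb C$, the point $xe^{-u}$ is given by $(xe^{-u})^\gamma=x^\gamma e^{-\langle\gamma,u\rangle}$. A pair of dual bases of $\Gamma$ and $\Lambda$ gives the invariant forms
$$du=(-1)^r\,d\log x_1\wedge\dots\wedge d\log x_r,\qquad dz/z=d\log z_1\wedge\dots\wedge d\log z_r.$$
A different pair multiplies both by the same sign.

We fix a list $\Delta=(\alpha_1,\dots,\alpha_n)$ in $\Gamma$, repetitions allowed, which spans $V$ and lies in an open half space. A sublist $S$ is identified with its set of indices. We write $\langle S\rangle$ for its span and $\Cone(S)$ for the closed cone it generates. For a parameter $m\in(\mathbb C^*)^n$ put
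$$y_i=1-m_ix^{\alpha_i},\qquad \mathcal A=\{x\in T\mid y_1\cdots y_n\neq0\}.$$
We call $m$ {\it generic} if $\prod m_i^{a_i}\neq1$ for the primitive relation $\sum a_i\alpha_i=0$ of each minimal dependent sublist. Such $m$ are dense. Since $\prod m_i^{a_i}=\prod(1-y_i)^{a_i}$, for generic $m$ there is $\rho>0$ such that, at any $x\in T$, the $\alpha_i$ with $|y_i(x)|<\rho$ are linearly independent.

A {\it level} is an integral symmetric bilinear form $Q$ on $\Lambda$, which we also view as a map $V^*\to V$. It may be indefinite or degenerate. We write $\alpha^2$ for the form $\alpha\otimes\alpha$. The {\it Bethe map} $p:\mathcal A\to\check T$ is
\begin{equation}\label{bethe}
p(x)^\lambda=x^{-Q\lambda}\prod_{i=1}^ny_i^{\langle\alpha_i,\lambda\rangle},\qquad\lambda\in\Lambda .
\end{equation}
Differentiating, we get
$$p^*(dz/z)=H\,du,\qquad H=\det\Big(Q+\sum_{i=1}^n\frac{1-y_i}{y_i}\,\alpha_i^2\Big).$$

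\subsection{Vacua}
The hyperplanes $\alpha_i^\perp$ divide $V^*$ into relatively open cones, the {\it faces}. For a face $F$ let $\Delta_F$ be the list of the $\alpha_i$ vanishing on $F$ and $U_F=\langle\Delta_F\rangle$, so that $F$ is open in $U_F^\perp$. Set
$$Q_F=Q-\sum_{\alpha_i<0\text{ on }F}\alpha_i^2 .$$
If $\sigma$ lies in a face $F'\subset\overline F$ then $Q_F\sigma=Q_{F'}\sigma$.

\begin{definition}
A vector $\xi\in V$ is {\bf regular} if it lies in no proper subspace of $V$ of the form $Q_F(U_F^\perp)+\langle S\rangle$ with $S\subset\Delta_F$. A face $F$ is a {\bf vacuum} for $\xi$ if
$$\xi+Q_F\sigma\in\Cone(\Delta_F)\quad\text{for some }\sigma\in F.$$
\end{definition}

These notions do not involve $m$. The face $0$ is a vacuum exactly when $\xi\in\Cone(\Delta)$.

\begin{lemma}\label{vac}
Let $\xi$ be regular. Suppose that $\xi+Q_F\sigma\in\Cone(S)$ with $\sigma\in\overline F$ and $S\subset\Delta_F$. Then $\sigma\in F$, $S$ spans $U_F$, and $Q_F$ is nondegenerate on $U_F^\perp$. In particular $F$ is a vacuum and $\sigma$ is determined by $F$.
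\end{lemma}
\begin{proof}
Let $F'$ be the face containing $\sigma$. The subspace $Q_{F'}(U_{F'}^\perp)+\langle S\rangle$ contains $\xi$, so it is $V$. Therefore
$$r\leq\dim F'+\dim\langle S\rangle\leq\dim F+\dim U_F=r .$$
It follows that $F'=F$ and $\langle S\rangle=U_F$, and that $Q_F$ induces an isomorphism $U_F^\perp\to V/U_F$. This isomorphism sends $\sigma$ to the class of $-\xi$.
\end{proof}

From now on $\xi$ is regular. For a vacuum $F$ we denote by $\sigma_F$ the point of the lemma and put $\eta_F=\xi+Q_F\sigma_F$. By regularity, $\eta_F$ lies in no proper subspace of $U_F$ spanned by elements of $\Delta_F$. Let $d_F$ be the determinant of $Q_F$ on the lattice $\Lambda\cap U_F^\perp$, and let $\Gamma_F=\Gamma\cap U_F$. We set
\begin{equation}\label{degree}
\varepsilon_F=\sgn d_F,\qquad N_F=|d_F|\sum_S(\det S)^2 .
\end{equation}
The sum is over the bases $S\subset\Delta_F$ of $U_F$ with $\eta_F\in\Cone(S)$, and $\det S$ is taken relative to $\Gamma_F$. Empty determinants are $1$. Note that $N_F>0$.

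\subsection{Nested sets and residues}
Let $\Gamma'$ be a lattice of rank $k$ and $\Delta'$ a list in $\Gamma'$ lying in an open half space. Let $\eta\in\Gamma'\otimes\mathbb R$ lie in no proper subspace spanned by elements of $\Delta'$. Consider the meromorphic germs at $0\in\Hom(\Gamma',\mathbb C)$ with poles on the hyperplanes $\alpha=0$, $\alpha\in\Delta'$.

The Jeffrey--Kirwan residue $\JK_\eta$ is a linear functional on these germs \cite{BV2}. It kills the homogeneous terms of degree different from $-k$, and the fractions whose denominators do not span. For a basis $S\subset\Delta'$, its value on $\prod_{\alpha\in S}\alpha^{-1}$ is $|\det S|^{-1}$ if $\eta\in\Cone(S)$, and $0$ otherwise. For $k=0$ it is the identity of $\mathbb C$.

When $\Delta'$ spans, the last theorem of \cite{DP1} states that
\begin{equation}\label{nested}
\JK_\eta(\varphi)=\frac1{(\tpi)^k}\int_{\delta(\eta)}\varphi\,du,\qquad\delta(\eta)=\sum_{\mathbb M}\pm\, c_{\mathbb M}.
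\end{equation}
Here $\mathbb M$ runs over the proper maximal nested sets whose associated no broken circuit basis has $\eta$ in its cone, and the sign is the orientation of that basis. Each $c_{\mathbb M}$ is a compact torus, which can be taken as close to $0$ as we wish. We need to know what becomes of this cycle when the hyperplanes are moved.

\begin{lemma}\label{move}
Let $\Omega$ be a ball centred at $0$ which contains $\delta(\eta)$. Let $(e_\alpha)_{\alpha\in\Delta'}$ be small complex numbers such that any of the hyperplanes $\alpha=e_\alpha$ which have a common point are independent. For a basis $S\subset\Delta'$ let $c_S$ be a small torus $|\alpha-e_\alpha|=\text{const}$, $\alpha\in S$, oriented so that
$$\int_{c_S}\prod_{\alpha\in S}(\alpha-e_\alpha)^{-1}du=(\tpi)^k/|\det S|.$$
If $\varphi=h\prod_\alpha(\alpha-e_\alpha)^{-l}$ with $h$ holomorphic on $\Omega$, then
$$\int_{\delta(\eta)}\varphi\,du=\sum_{S:\ \eta\in\Cone(S)}\int_{c_S}\varphi\,du .$$
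\end{lemma}
\begin{proof}
The top cohomology of the complement of the affine arrangement is spanned by the forms $\omega_S=\bigwedge_{\alpha\in S}d\log(\alpha-e_\alpha)$, see \cite{OT}. The number $(\tpi)^{-k}\int_{\delta(\eta)}\omega_S$ is an integer and is continuous in $e$, so it can be computed at $e=0$. It is $\sgn\det S$ if $\eta\in\Cone(S)$ and $0$ otherwise. The sum of the tori gives the same values, since $\omega_S$ has integral zero on $c_{S'}$ for $S'\neq S$. So the two cycles are homologous over $\mathbb C$, which proves the formula for polynomial $h$. In general we approximate $h$ by its Taylor polynomials, uniformly on the two cycles.
\end{proof}

\section{The cycles at infinity}

Let $F$ be a vacuum and $T_F=\Hom(\Gamma_F,\mathbb C^*)$. This is the quotient of $T$ by a subtorus $T^F$, and the $y_i$ with $i\in\Delta_F$ are functions on $T_F$.

Take $g\in\mathbb C[\mathcal A]$ and write $g=h/(y_1\cdots y_n)^l$ with $h$ a Laurent polynomial. For $i\notin\Delta_F$ expand
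$$y_i^{-1}=\begin{cases}\ \ \sum_{j\geq0}(m_ix^{\alpha_i})^j&\text{if }\alpha_i>0\text{ on }F,\\[2pt]
-\sum_{j\geq1}(m_ix^{\alpha_i})^{-j}&\text{if }\alpha_i<0\text{ on }F.\end{cases}$$
In the resulting numerator keep only the monomials with exponent in $\Gamma_F$. There are finitely many, as one sees by pairing the exponents with $\sigma_F$. We obtain a rational function $g_F$ on $T_F$. At a point $x\in\mathcal A$ where all these series converge, $g_F$ is the mean of $g$ over the orbit of $x$ under the maximal compact subgroup of $T^F$.

\begin{definition}
The {\bf residue of $g$ at the vacuum $F$} is
$$\res_F(g)=\sum_{P\in T_F}\JK_{\eta_F}\big(g_F(Pe^{-u})\big).$$
\end{definition}

Only the finitely many points $P$ at which the list $\{\alpha_i\in\Delta_F\mid y_i(P)=0\}$ spans $U_F$ contribute. We call them the {\it vertices}. When we let $m$ vary, we shall keep $h$ and $l$ fixed.

\begin{lemma}\label{cont}
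If $m$ tends to $m^0$ through generic parameters, then $\res_F(g)$ tends to its value at $m^0$.
\end{lemma}
\begin{proof}
The coefficients of the numerator of $g_F$ are Laurent polynomials in $m$. This settles the case $k=\dim U_F=0$. Otherwise choose small disjoint balls $\Omega_P$, in the coordinates $u$, around the vertices $P$ for $m^0$, and in each of them a cycle $\delta_P$ as in \eqref{nested}.

Let $m$ be close to $m^0$. A vertex is a solution of $y_i=0$, $i\in S$, for some basis $S$ of $U_F$, so all the vertices for $m$ lie in these balls. On $\Omega_P$ each $y_i$, $i\in\Delta_F$, is either a unit, or a unit times $\alpha_i-\log(m_i/m_i^0)$. For generic $m$, Lemma \ref{move} gives
$$\res_F(g)=(\tpi)^{-k}\sum_P\int_{\delta_P}g_F\,du .$$
The right side is continuous in $m$, and at $m^0$ it is $\res_F(g)$ by \eqref{nested}.
\end{proof}

Next we locate the fibres of $p$. Fix $0<\rho\leq1/2$ and a compact set $\mathcal N$ of parameters. The symbol $O(1)$ denotes a quantity bounded independently of $x$ and of $m\in\mathcal N$. For $x\in\mathcal A$ put
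$$t_i=-\log|y_i(x)|,\qquad S(x)=\{i\mid|y_i(x)|<\rho\}.$$
For $i\in S(x)$ we have $t_i>0$ and $\langle\alpha_i,\nu(x)\rangle=O(1)$. So there is $\sigma\in S(x)^\perp$ with $\sigma=\nu(x)+O(1)$. For $i\notin S(x)$ we have $t_i=\min(0,\langle\alpha_i,\sigma\rangle)+O(1)$, because $|1-a|/\max(1,|a|)$ lies between $\rho/2$ and $2$ whenever $|1-a|\geq\rho$. If $F$ is the face of $\sigma$, then $S(x)\subset\Delta_F$, and \eqref{bethe} gives
\begin{equation}\label{trop}
\nu(p(x))=-Q_F\sigma+\sum_{i\in S(x)}t_i\alpha_i+O(1).
\end{equation}

\begin{lemma}\label{locate}
For $s$ large enough, if $|\nu(p(x))-s\xi|\leq1$, then there is a vacuum $F$ such that $S(x)\subset\Delta_F$, $\eta_F\in\Cone(S(x))$ and
$$\nu(x)=s\sigma_F+O(1),\qquad\sum_{i\in S(x)}t_i\alpha_i=s\eta_F+O(1).$$
\end{lemma}
\begin{proof}
By \eqref{trop}, the distance from $\xi$ to the cone $-Q_F(\overline F)+\Cone(S(x))$ is $O(1/s)$. There are finitely many such cones and they are closed. So for large $s$ this cone contains $\xi$. By Lemma \ref{vac}, $F$ is a vacuum and $\eta_F\in\Cone(S(x))$. Reading \eqref{trop} modulo $U_F$, and using that $Q_F$ is nondegenerate on $U_F^\perp$, we get $\sigma=s\sigma_F+O(1)$. Substituting this in \eqref{trop} gives the last estimate.
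\end{proof}

For a large $s_0$ let
$$D=\{z\in\check T\mid\ |\nu(z)-s\xi|<1\text{ for some }s>s_0\}.$$
This is a connected Reinhardt domain. So a holomorphic function on $D$ is the sum of a Laurent series, whose constant term is its mean on any of the tori $\check T_s=\nu^{-1}(s\xi)$, $s>s_0$.

\begin{proposition}\label{packets}
Let $\mathcal N$ be a closed ball of parameters. For $s_0$ large and $m$ in the interior of $\mathcal N$, the set $p^{-1}(D)$ is a disjoint union of open sets $\mathcal Z_F$, one for each vacuum, with $\nu(x)=s\sigma_F+O(1)$ on $\mathcal Z_F$. Each map $\mathcal Z_F\to D$ is proper and finite, of degree independent of $m$. The sum
$$B_{F,g}(z)=\sum_{x\in\mathcal Z_F,\ p(x)=z}\frac{g(x)}{H(x)},$$
defined at the regular values, extends to a holomorphic function of $(z,m)$.
\end{proposition}
\begin{proof}
On $p^{-1}(D)$ we have $s=s(x)+O(1)$, where $s(x)=|\nu(p(x))|/|\xi|$. Define $\mathcal Z_F\subset p^{-1}(D)$ by $|\nu(x)-s(x)\sigma_F|\leq c$, for a large constant $c$. By Lemma \ref{locate} these sets cover $p^{-1}(D)$. They are closed, and disjoint for large $s_0$ since the $\sigma_F$ are distinct. So they are open, also in the total space of pairs $(x,m)$.

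If $z$ stays in a compact subset of $D$, the lemma bounds $\nu(x)$. It also bounds the $t_i$ from above, since $\Delta$ lies in an open half space. Hence $(x,m)\mapsto(p(x),m)$ is proper on each piece. Its fibres are compact analytic subsets of an affine variety, so they are finite. It is therefore a branched covering of a connected manifold, a priori possibly empty, and its degree is constant.

Off the branch locus, $B_{F,g}\,dz/z\wedge dm$ is the trace of the holomorphic form $g\,du\wedge dm$. By properness this trace is locally square integrable, so it extends holomorphically.
\end{proof}

We call $\mathcal Z_F$ the {\it packet} of $F$. For generic parameters it can be described explicitly.

\begin{proposition}\label{generic}
If $m$ is generic, then $\mathcal Z_F\to D$ has degree $N_F$, and the constant term of $B_{F,g}$ is $\varepsilon_F\res_F(g)$.
\end{proposition}
\begin{proof}
Let $k=\dim U_F$. Choose dual bases $\gamma_a$, $\lambda_a$ such that $\gamma_1,\dots,\gamma_k$ is a basis of $\Gamma_F$. Write $x=(x',x'')$, with $x'\in T_F$ and $x''=(x_{k+1},\dots,x_r)$. We compute over $\check T_s$, and we are free to take $s$ as large as we like.

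Apply Lemma \ref{locate} to this single $m$, with $\rho$ so small that every $S(x)$ is independent. For $x\in\mathcal Z_F$ over $\check T_s$, the list $S=S(x)$ is then a basis of $U_F$. Moreover $\eta_F=\sum_{i\in S}\tau_i\alpha_i$ with all $\tau_i>0$, and $t_i=s\tau_i+O(1)$ for $i\in S$.

Fix any basis $S$ with $\eta_F\in\Cone(S)$. The map $x'\mapsto(m_ix^{\alpha_i})_{i\in S}$ is an unramified covering of degree $|\det S|$. So the part of $T_F$ where $|y_i|<\rho$ for $i\in S$ consists of $|\det S|$ sheets, each containing one solution $P$ of $y_i=0$, $i\in S$. Over the sheet of $P$ we use the coordinates
$$w=\big((y_i)_{i\in S},\,x''\big).$$
Let $v\in\mathbb R^r$ consist of the $\tau_i$ followed by the $\langle\gamma_b,\sigma_F\rangle$, $b>k$. Let $W_R(S,P)$ be the region where the vector $(-\log|w_b|)_b$ is at distance less than $R$ from $sv$. For a suitable $R$ independent of $s$, the points of $\mathcal Z_F$ over $\check T_s$ lie in the union of the regions $W_{R-2}(S,P)$.

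As $s\to\infty$ we have, uniformly on $W_R(S,P)$, that $x'\to P$ and
\begin{itemize}
\item $y_i\to y_i(P)$ for $i\in\Delta_F\setminus S$, and $y_i(P)\neq0$ since $m$ is generic;
\item $y_i\to1$ if $\alpha_i>0$ on $F$;
\item $y_i/(-m_ix^{\alpha_i})\to1$ if $\alpha_i<0$ on $F$.
\end{itemize}
So for large $s$ these regions are disjoint and contained in $\mathcal A$, and their points over $\check T_s$ belong to $\mathcal Z_F$. On $W_R(S,P)$ we get
$$p^{\lambda_a}=\beta_a\,e^{\theta_a}\prod_bw_b^{E_{ab}},$$
where the $\beta_a$ are nonzero constants and the holomorphic functions $\theta_a$ tend uniformly to $0$. The exponent of $y_i$ is $\langle\alpha_i,\lambda_a\rangle$, and the exponent of $x_b$ is $-Q_F(\lambda_a,\lambda_b)$. Thus $Ev=\xi$. The matrix $E$ is block triangular, and
\begin{equation}\label{detE}
\det E=(-1)^{r-k}\,d_F\det S .
\end{equation}

Put $\log\tilde w=\log w+E^{-1}\theta$. Then $p=\beta\tilde w^E$ is exactly a monomial map, and the condition $p\in\check T_s$ says that $(-\log|\tilde w_b|)_b-sv$ is a certain vector independent of $s$. We may suppose that $R-2$ exceeds its length. In logarithmic coordinates $W_{R-1}$ is covered by a convex tube. By Cauchy's estimates $\log w\mapsto\log\tilde w$ is $C^1$ close to the identity on this tube, and it commutes with the periods. Hence $w\mapsto\tilde w$ is injective on $W_{R-1}$, and its image contains the region of radius $R-2$.

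It follows that the points of $W_R(S,P)$ over $\check T_s$ form one torus $\Theta$, homotopic in $W_R(S,P)$ to a torus $|w_b|=\text{const}$. It covers $\check T_s$ with degree $|\det E|$. Summing over $P$ and $S$ gives the degree $N_F$.

Write $g\,du=\varphi\,d\tilde w/\tilde w$. Since $H\,du=\det E\;d\tilde w/\tilde w$, we have $g/H=\varphi/\det E$. So $\Theta$ contributes to the constant term the amount
$$\sgn(\det E)\,(\tpi)^{-r}\int_{|w_b|=\text{const}}g\,du,$$
the torus being oriented by the arguments of the $w_b$. Integration in $x''$ replaces $g$ by $g_F$, with a factor $(-\tpi)^{r-k}$. Near $P$ we have $y_i=1-e^{-\langle\alpha_i,u\rangle}$ for $i\in S$. So the remaining integral is $(\tpi)^k\sgn(\det S)\JK_{\eta_F}(g_F(Pe^{-u}))$. By \eqref{detE} the product of all the signs is $\varepsilon_F$.

Finally, for generic $m$ each vertex comes from a unique basis $S$. Its term in $\res_F(g)$ is zero unless $\eta_F\in\Cone(S)$. So the contributions add up to $\varepsilon_F\res_F(g)$.
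\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{main}
Let $Q$ be any level, $m$ any parameter, and $\xi$ a regular vector. For large $s_0$, the set $p^{-1}(D)$ is the disjoint union of the packets $\mathcal Z_F$ of the vacua. The map $\mathcal Z_F\to D$ is finite of degree $N_F$. For every $g\in\mathbb C[\mathcal A]$,
\begin{equation}\label{formula}
\sum_{x\in\mathcal Z_F,\ p(x)=z}\frac{g(x)}{H(x)}=\varepsilon_F\sum_{\lambda\in\Lambda}\res_F(g\,p^{-\lambda})\,z^\lambda,
\end{equation}
and the series converges on $D$.
\end{theorem}
\begin{proof}
Apply Proposition \ref{packets} to a ball centred at $m$. On its interior the degree is constant and the constant term of $B_{F,g}$ is continuous. We approach $m$ through generic parameters and use Proposition \ref{generic} and Lemma \ref{cont}. We find that at $m$ the degree is $N_F$ and the constant term is $\varepsilon_F\res_F(g)$. This holds for every $g$. Since $B_{F,\,gp^{-\lambda}}=z^{-\lambda}B_{F,g}$, it gives all the Laurent coefficients.
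\end{proof}

{\bf Remarks.}
1) By \eqref{nested}, $(\tpi)^r\res_F(g)$ is the integral of $g\,du$ over a cycle $\delta_F$ in $\mathcal A$. It is a signed sum of products of the compact torus of $T^F$, pushed to infinity in the direction $\sigma_F$, with the nested set tori $c_{\mathbb M}$ at the vertices in $T_F$. Algebraic forms span the cohomology of $\mathcal A$. So the theorem says that the pull back of the cycle $\check T_s$ has class $\sum_F\varepsilon_F\delta_F$.

2) In particular each coefficient in \eqref{formula} is a finite sum of iterated residues.

3) The degree of $p$ is $\sum_FN_F$, so this sum does not depend on $\xi$. This is the invariance of the weighted count of vacua considered in \cite{IS}.

\section{Euler characteristics}

In this section $m=(1,\dots,1)$. We start with very positive levels, for which the theorem becomes a statement about partition functions. Let $F_+$ be the face on which all the $\alpha_i$ are positive. Let $c(g)$ be the constant term of the expansion of $g$ attached to $F_+$. For $h\in\mathbb N^n$,
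$$\mathcal P_h(\gamma)=c\Big(x^{-\gamma}\prod_iy_i^{-h_i}\Big)$$
is the partition function of the list in which $\alpha_i$ is repeated $h_i$ times.

The next proposition is a form of Paradan's decomposition \cite{P}, \cite{DPV}. Its second statement is the residue formula of \cite{BV1}, \cite{SV1}. We include it because we need it, and because here it appears as a homology relation between the cycles $\delta_F$.

\begin{proposition}\label{paradan}
Suppose that $Q-\sum_i\alpha_i^2$ is positive definite. Then $c(g)=\sum_F\res_F(g)$, summed over the vacua of any regular $\xi$. If $\xi\in\Cone(\Delta)$ and $\xi\in\gamma+\sum_i[0,h_i]\alpha_i$, then $\mathcal P_h(\gamma)=\res_0(x^{-\gamma}\prod y_i^{-h_i})$.
\end{proposition}
\begin{proof}
All the $Q_F$ are positive definite, so $\varepsilon_F=1$. Pairing \eqref{trop} with $\sigma$, we see that a bound on $\nu(p(x))$ gives a bound on $\sigma$, and then on the $t_i$. So $p$ is proper. The sum of $g/H$ over its fibres is therefore holomorphic on all of $\check T$, and its constant term $\sum_F\res_F(g)$ does not depend on $\xi$.

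Take a regular $\xi=-Q\sigma_+$ with $\sigma_+\in F_+$, so that $F_+$ is a vacuum. The map
$$\Phi(\sigma)=Q\sigma-\sum_i\min(0,\langle\alpha_i,\sigma\rangle)\alpha_i$$
satisfies $\langle\Phi(\sigma)-\Phi(\sigma'),\sigma-\sigma'\rangle>0$ for $\sigma\neq\sigma'$. For any vacuum $F$,
$$\langle\Phi(\sigma_F)-\Phi(\sigma_+),\sigma_F-\sigma_+\rangle=\langle\eta_F,\sigma_F-\sigma_+\rangle=-\langle\eta_F,\sigma_+\rangle\leq0 .$$
So $F_+$ is the only vacuum, and the constant term is $c(g)$.

For the second statement let $F\neq0$ be a vacuum. Every exponent in the expanded numerator of $x^{-\gamma}\prod y_i^{-h_i}$ has pairing with $\sigma_F$ at least
$$-\langle\gamma,\sigma_F\rangle+\sum_{\alpha_i<0\text{ on }F}h_i|\langle\alpha_i,\sigma_F\rangle|\ \geq\ -\langle\xi,\sigma_F\rangle=Q_F(\sigma_F,\sigma_F)>0.$$
So no exponent lies in $\Gamma_F$, and the residue at $F$ vanishes.
\end{proof}

Now let $C$ be a chamber, that is, a component of the complement in $\Cone(\Delta)$ of the cones spanned by fewer than $r$ elements of $\Delta$. Take a regular $\xi\in C$. The functional $\res_0$ depends only on $C$, and not on the level.

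For $h\in\mathbb N^n$ let $T$ act on $\bigoplus_i\mathbb C^{h_i}$, with weight $\alpha_i$ on the $i$-th summand. Let $X_h$ be the quotient for the stability condition $C$. It is a projective toric orbifold, possibly empty, with line bundles $L_\gamma$, $\gamma\in\Gamma$. We use two standard facts: $\chi(X_h,L_\gamma)$ is a quasi-polynomial in $\gamma$, and it equals $\mathcal P_h(\gamma)$ for $\gamma\in C$. It follows that
\begin{equation}\label{RR}
\chi(X_h,L_\gamma)=\res_0\Big(x^{-\gamma}\prod_iy_i^{-h_i}\Big)\qquad\text{for all }\gamma\in\Gamma .
\end{equation}
Indeed the vertices have finite order, so the right side is also a quasi-polynomial. By Proposition \ref{paradan}, with $\xi=\gamma$, the two sides agree on $C\cap\Gamma$ outside finitely many hyperplanes.

Put $X=X_{(1,\dots,1)}$. The Morrison--Plesser space $M_\lambda$ of quasimaps $\mathbb P^1\to X$ of degree $\lambda$ is $X_h$ with $h_i=\max(0,1+\langle\alpha_i,\lambda\rangle)$. Its virtual structure sheaf is the K-theoretic Euler class of the obstruction bundle,
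$$\mathcal O_\lambda^{\rm vir}=\prod_{\langle\alpha_i,\lambda\rangle<0}(1-L_{-\alpha_i})^{-1-\langle\alpha_i,\lambda\rangle}.$$
A Laurent polynomial $f\in\mathbb C[T]$ gives a class $[f]$ on each $M_\lambda$ by $x^\gamma\mapsto L_{-\gamma}$. For an arbitrary level $Q$, the two sides of the mirror statement are
\begin{align*}
A_f(z)&=\sum_{\lambda\in\Lambda}\chi\big(M_\lambda,\ \mathcal O^{\rm vir}_\lambda\otimes L_{-Q\lambda}\otimes[f]\big)\,z^\lambda,\\
B_f(z)&=\sum_{p(x)=z}\frac{f}{H\,y_1\cdots y_n}(x).
\end{align*}
The map $p$ is dominant, since $N_0>0$, and $B_f$ is a rational function on $\check T$.

\begin{theorem}\label{mirror}
The series $A_f$ converges on $D$ to an algebraic function, namely the part of the sum $B_f$ which comes from the packet $\mathcal Z_0$. On $D$ we have
$$B_f(z)=A_f(z)+\sum_{F\neq0}\varepsilon_F\sum_{\lambda\in\Lambda}\res_F\Big(\frac{f\,p^{-\lambda}}{y_1\cdots y_n}\Big)z^\lambda,$$
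where $F$ runs over the nonzero vacua. The following are equivalent.

i) The only vacuum is $0$.

ii) $A_f=B_f$ for all $f$.

iii) $A_f$ is rational for all $f$.
\end{theorem}
\begin{proof}
By \eqref{RR}, the coefficient of $z^\lambda$ in $A_f$ is $\res_0(fp^{-\lambda}/y_1\cdots y_n)$. The first assertions now follow from Theorem \ref{main}, and i) $\Rightarrow$ ii) $\Rightarrow$ iii) is clear.

Suppose that i) fails. Over some nonempty Zariski open subset of $\check T$ the map $p$ is a finite unramified covering. It is connected because $\mathcal A$ is irreducible. Take $z\in D$ in this subset. Since every $N_F$ is positive, $\mathcal Z_0$ cuts the fibre over $z$ in a nonempty proper subset $Y$. So some loop carries $Y$ to a subset $Y'\neq Y$. If $A_f$ is rational, it is unchanged by continuation along this loop, so $f/(Hy_1\cdots y_n)$ has the same sum on $Y$ and on $Y'$. This is false for an $f$ which vanishes on the whole fibre except at one point of $Y\setminus Y'$.
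\end{proof}

\begin{definition}
The level $Q$ is {\bf exact} for $C$ if these conditions hold.
\end{definition}

Exactness means that $\deg p=N_0$, so it does not depend on the choice of the regular vector $\xi\in C$.

\smallskip
{\bf Example.}\quad Let $\Delta=((1,0),(1,0),(0,1),(-1,1))$ and let $C$ be the positive quadrant. Then $X$ is the blow up of $\mathbb P^2$ at a point and $N_0=4$. At level zero the equations are
$$\frac{(1-x_1)^2}{1-x_2/x_1}=z_1,\qquad(1-x_2)(1-x_2/x_1)=z_2 .$$
They have five solutions. The fifth belongs to the vacuum $F=\mathbb R_{>0}(1,0)$, for which $d_F=-1$. The terms of $A_1$ of degree zero in $z_2$ are
$$1+\sum_{d\geq1}(-1)^{d-1}\binom{2d+1}{d-1}z_1^d=1+\frac{(\sqrt{1+4z_1}-1)^3}{8z_1^2\sqrt{1+4z_1}} .$$
In the same degrees the vacuum $F$ contributes the opposite of the sum over $d\geq1$, and the square root disappears from $B_1$. At the level $Q=\alpha_4^2$, on the other hand, the equations reduce to the quartic
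$$y_1^2(1-y_1)=(y_1^2-z_1z_2)(1+y_1^2/z_1),$$
so this level is exact.
\smallskip

Our last result shows that the failure at level zero is the rule, and that it cannot always be repaired by changing the level.

\begin{theorem}\label{levels}
1) The level $0$ is exact if and only if $\Delta$ lies on $r$ rays. For a smooth projective toric variety, presented by the classes of its invariant prime divisors, this means that it is a product of projective spaces.

2) Let $\lambda$ be an inner normal to a facet of $C$ and $a_i=\langle\alpha_i,\lambda\rangle$. If $Q$ is exact, then
$$\sum_{a_i<0}a_i^2\ \leq\ Q(\lambda,\lambda)\ \leq\ \sum_{a_i>0}a_i^2 .$$

3) The Fano threefold $\mathbb P(\mathcal O_{\mathbb P^2}\oplus\mathcal O_{\mathbb P^2}(2))$ has no exact level. At every level one of its series $A_f$ is irrational.
\end{theorem}
\begin{proof}
1) Let $Q=0$ and let $F_-=-F_+$. The form $Q_{F_-}=-\sum\alpha_i^2$ is nondegenerate. So for general $\sigma\in F_-$ the vector $-Q_{F_-}\sigma$ is regular and has $F_-$ as a vacuum. By Theorem \ref{main} and the Cauchy--Binet formula,
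$$\deg p\ \geq\ \det\sum_i\alpha_i^2=\sum_S(\det S)^2,$$
the sum being over all bases $S\subset\Delta$. Compare this with $N_0$ in \eqref{degree}. If the level $0$ is exact, then $\xi$ lies in the cone of every basis.

Fix a basis $\beta_1,\dots,\beta_r$ in $\Delta$ and write $\xi=\sum\tau_j\beta_j$ with $\tau_j>0$. Suppose that some $\alpha=\sum b_j\beta_j\in\Delta$ has two nonzero coefficients, say $b_1$ and $b_2$. Exchanging $\beta_1$ or $\beta_2$ for $\alpha$ gives two more bases, with $\xi$ in the interior of their cones. This forces $b_1,b_2>0$, and then both $\tau_1/b_1<\tau_2/b_2$ and $\tau_2/b_2<\tau_1/b_1$, which is absurd. So $\Delta$ lies on the rays through the $\beta_j$.

Conversely, suppose that $\Delta$ lies on these rays. For $\sigma\in F$ the vector
$$\xi+Q_F\sigma=\xi+\sum_{\alpha_i<0\text{ on }F}|\langle\alpha_i,\sigma\rangle|\,\alpha_i$$
has positive coordinates in the basis $\beta_j$. It can lie in $\Cone(\Delta_F)$ only if $\Delta_F$ spans $V$, that is if $F=0$. In the smooth case each basis whose cone contains $C$ is a basis of $\Gamma$. So the vectors on each ray are equal, and $X$ is a product of projective spaces.

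2) The hyperplane $U=\lambda^\perp$ is spanned by $\Delta\cap U$, and a general point $\eta$ of the facet is interior, in $U$, to $\Cone(\Delta\cap U)$. The rays $G=\mathbb R_{>0}\lambda$ and $-G$ are faces, and
$$Q_G(\lambda,\lambda)=Q(\lambda,\lambda)-\sum_{a_i<0}a_i^2,\qquad Q_{-G}(\lambda,\lambda)=Q(\lambda,\lambda)-\sum_{a_i>0}a_i^2 .$$
Take a regular $\xi\in C$ close to $\eta$. If $Q_G(\lambda,\lambda)<0$, then $t=-\langle\xi,\lambda\rangle/Q_G(\lambda,\lambda)$ is small and positive. The vector $\xi+Q_G(t\lambda)$ lies in $U$ and is close to $\eta$, so $G$ is a vacuum. In the same way $-G$ is a vacuum if $Q_{-G}(\lambda,\lambda)>0$.

3) Here $\Delta=((1,0),(1,0),(1,0),(0,1),(-2,1))$ and $C$ is the positive quadrant, which contains $\sum\alpha_i=(1,2)$. For $\lambda=(1,0)$, part 2) would require $4\leq Q(\lambda,\lambda)\leq3$.
\end{proof}

\begin{thebibliography}{HMSZ}

\bibitem[BM]{BM} V. Batyrev, E. Materov, {\it Toric residues and mirror symmetry}, Mosc. Math. J. 2 (2002), 435--475.

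\bibitem[BZ]{BZ} F. Benini, A. Zaffaroni, {\it A topologically twisted index for three-dimensional supersymmetric theories}, arXiv:1504.03698.

\bibitem[Bo]{Bo} L. Borisov, {\it Higher Stanley--Reisner rings and toric residues}, Compos. Math. 141 (2005), 161--174.

\bibitem[BV1]{BV1} M. Brion, M. Vergne, {\it Residue formulae, vector partition functions and lattice points in rational polytopes}, J. Amer. Math. Soc. 10 (1997), 797--833.

\bibitem[BV2]{BV2} M. Brion, M. Vergne, {\it Arrangement of hyperplanes I: Rational functions and Jeffrey--Kirwan residue}, Ann. Sci. \'Ecole Norm. Sup. 32 (1999), 715--741.

\bibitem[BFKX]{BFKX} M. Bullimore, A. Ferrari, H. Kim, G. Xu, {\it The twisted index and topological saddles}, arXiv:2007.11603.

\bibitem[CK]{CK} C. Closset, H. Kim, {\it Comments on twisted indices in 3d supersymmetric gauge theories}, arXiv:1605.06531.

\bibitem[DP1]{DP1} C. De Concini, C. Procesi, {\it Nested sets and Jeffrey Kirwan cycles}, arXiv:math/0406290.

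\bibitem[DP2]{DP2} C. De Concini, C. Procesi, {\it On the geometry of toric arrangements}, Transform. Groups 10 (2005), 387--422.

\bibitem[DPV]{DPV} C. De Concini, C. Procesi, M. Vergne, {\it Vector partition function and generalized Dahmen--Micchelli spaces}, arXiv:0805.2907.

\bibitem[GW]{GW} E. Gonz\'alez, C. Woodward, {\it Quantum Kirwan for quantum K-theory}, arXiv:1911.03520.

\bibitem[HMSZ]{HMSZ} I. Huq-Kuruvilla, L. Mihalcea, E. Sharpe, H. Zhang, {\it Quantum K-theory levels in physics and math}, arXiv:2507.00116.

\bibitem[IS]{IS} K. Intriligator, N. Seiberg, {\it Aspects of 3d $\mathcal N=2$ Chern--Simons-matter theories}, J. High Energy Phys. 07 (2013), 079.

\bibitem[OT]{OT} P. Orlik, H. Terao, {\it Arrangements of hyperplanes}, Grundlehren Math. Wiss. 300, Springer, 1992.

\bibitem[P]{P} P.-E. Paradan, {\it Jump formulas in Hamiltonian geometry}, arXiv:math/0411306.

\bibitem[RZ]{RZ} Y. Ruan, M. Zhang, {\it The level structure in quantum K-theory and mock theta functions}, arXiv:1804.06552.

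\bibitem[SV1]{SV1} A. Szenes, M. Vergne, {\it Residue formulae for vector partitions and Euler--MacLaurin sums}, Adv. in Appl. Math. 30 (2003), 295--342.

\bibitem[SV2]{SV2} A. Szenes, M. Vergne, {\it Toric reduction and a conjecture of Batyrev and Materov}, Invent. Math. 158 (2004), 453--495.

\end{thebibliography}
\end{document}
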